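\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Index}{Index}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bX}{\mathbf{X}}

\title{A Short Proof of the Morse Index Bound for Minimal Two Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sun's theorem that the Colding--Minicozzi width of a closed manifold is the total energy of finitely many harmonic spheres whose Morse indices add up to at most one. The proof applies to every Riemannian metric, so the genericity assumption is removed.
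\end{abstract}

\maketitle

\section{Introduction}

In Morse theory, a critical point found by min-max over a one-parameter family should have index at most one. For the energy of maps from $S^2$, this principle has to survive bubbling. Sacks and Uhlenbeck \cite{SU} produced harmonic spheres by perturbing the energy, and Micallef and Moore \cite{MM} bounded the index of such a sphere, but these arguments allow energy to be lost in the limit. Colding and Minicozzi \cite{CM} showed by harmonic replacement that the min-max value, called the \emph{width}, is exactly the total energy of finitely many harmonic spheres. Sun \cite{Sun} then proved that, for a generic metric in dimension at least three, the spheres can be chosen with total index at most one. We prove this theorem without either restriction.

\begin{theorem}[Main Theorem]\label{main}
Let $(M,g)$ be a closed Riemannian manifold, let $\beta$ be a sweepout representing a nontrivial class in $\pi_3(M)$, and let $W$ be its width (Definition \ref{width}). Then there are finitely many harmonic spheres $u_0,\dots,u_n:S^2\to M$ such that
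\begin{enumerate}
\item $\sum_{i=0}^n E(u_i)=W$,
\item $\sum_{i=0}^n \Index(u_i)\le 1$.
\end{enumerate}
\end{theorem}

Like Sun, we start from the min-max theorem of \cite{CM}, recalled as Theorem \ref{minmax}. It gives no information on the second variation. The index bound is proved here in full, and no result of \cite{Sun} is used.

Sun's argument follows the one of Marques and Neves \cite{MN} for minimal hypersurfaces. Bumpy metric theorems show that there are only countably many collections of harmonic spheres of large index. The sweepouts are pushed away from these collections one at a time by gradient flows, and a diagonal sequence is taken. For hypersurfaces, Li \cite{Li} avoided bumpy metrics through a hierarchy of deformations. A different route to harmonic spheres of low index goes through a regularized energy. It combines Struwe's monotonicity trick, a deformation theory for the regularized functional, and an analysis of necks; see Lamm \cite{Lamm}, Michelat \cite{Mic}, and Gao and Zhu \cite{GZ} for results of these kinds. The proof below needs no countability, regularization or flow. It consists of one piecewise linear perturbation of one sweepout.

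Several of the ideas have earlier sources. Fang and Ghoussoub \cite{FG} showed, in Hilbert space, that second order information can be obtained along a mountain pass sequence before any limit is taken. Theorem \ref{deformation} is an elementary version of their principle, suited to area and energy. Treating the slices of small area by continuity alone, and concluding from the equality of the area and energy widths, is borrowed from the estimate for the width under Ricci flow in \cite{CM}. Lemma \ref{unstable} is the usual lower semicontinuity of the index under bubbling, proved with logarithmic cutoff functions. Compare \cite{MM,MR} and the unstable lemma of \cite{Sun}.

\subsection{Idea of the Proof for Theorem \ref{main}}

We bound the index of the slices of a sweepout first, and only then let them converge. Suppose a nearly optimal sweepout is such that each slice of nearly maximal area has a plane of directions on which the second variation of energy is uniformly negative. Cut the parameter interval into short pieces and pick one such direction at each division point, moving from left to right. A plane leaves exactly the freedom we need. We can take the new direction orthogonal to the previous one with respect to the second variation, and we can still choose its sign so that the first variation is nonpositive. Linear interpolation between these directions then lowers the energy of all slices of nearly maximal area by a definite amount.

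The other slices may gain energy. This is harmless, because their \emph{area} stays below $W$. So the new sweepout has all areas below $W$, which is impossible. Hence some slice of nearly maximal area has no such plane. By \cite{CM}, these slices can be taken to bubble converge, and the limit has total index at most one.

Section 2 fixes notation and recalls the min-max theorem. Section 3 shows that negative directions of a bubble limit pass to the approximating maps. Section 4 carries out the deformation and proves Theorem \ref{main}.

\section{Background Material}

\subsection{Harmonic Sphere}

Embed $M$ isometrically in $\R^N$. Let $\cB$ be the Banach space $C^0\cap W^{1,2}(S^2,\R^N)$ with the norm
\[
\|X\|=\sup_{S^2}|X|+\|\nabla X\|_{L^2},
\]
and let $\cM\subset\cB$ be the set of maps with values in $M$. In terms of an orthonormal frame on $S^2$,
\[
\Area(u)=\int_{S^2}|\partial_1u\wedge\partial_2u|\ \le\ E(u)=\frac12\int_{S^2}|\nabla u|^2 .
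\]
The factor $\frac12$ follows \cite{CM} and has no effect on Theorem \ref{main}.

Fix $\rho\in(0,1]$ and a smooth compactly supported map $\Pi:\R^N\to\R^N$ that agrees with the nearest point projection onto $M$ at all points within distance $\rho$ of $M$. Put $h_y(a,b)=\langle d\Pi_y a,d\Pi_y b\rangle$ and
\[
F(w)=E(\Pi\circ w)=\frac12\int_{S^2}h_w(\nabla w,\nabla w),\qquad w\in\cB .
\]
All derivatives of $h$ are bounded, and the integral is a bounded trilinear function of $h_w\in C^0$ and the two factors $\nabla w\in L^2$. Hence $F$ is smooth on $\cB$, and each of its derivatives is bounded on bounded sets. For $u\in\cM$, harmonic or not, we set
\[
L_u=DF(u),\qquad Q_u=D^2F(u),\qquad Q_u(X)=Q_u(X,X).
\]
The linear form $L_u$ and the symmetric bilinear form $Q_u$ depend continuously on $u$ in operator norm. Explicitly,
\begin{equation}\label{Q}
Q_u(X)=\int_{S^2}h_u(\nabla X,\nabla X)+2\,(dh_u(X))(\nabla u,\nabla X)+\tfrac12\,(d^2h_u(X,X))(\nabla u,\nabla u).
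\end{equation}
We will use four consequences of this formula.
\begin{enumerate}
\item[(Q1)] If $D$ is a M\"obius transformation, then $Q_{u\circ D}(X\circ D)=Q_u(X)$. Also $\|X\circ D\|=\|X\|$.
\item[(Q2)] If $X$ and $Y$ have disjoint supports, then $Q_u(X+Y)=Q_u(X)+Q_u(Y)$.
\item[(Q3)] If $u$ is smooth, then $Q_u$ is continuous for the $W^{1,2}$ norm.
\item[(Q4)] If $v_j\to u$ in $W^{1,2}$ near the support of $X$, then $Q_{v_j}(X)\to Q_u(X)$.
\end{enumerate}
For (Q4), observe that on the support of $X$ the coefficients in \eqref{Q} are uniformly bounded and converge in measure, while the products of gradients converge in $L^1$.

\begin{definition}[Harmonic Sphere, Index]
A \emph{harmonic sphere} is a smooth map $u:S^2\to M$ that is critical for $E$. Its \emph{index} is the largest dimension of a space of smooth sections of $u^{-1}TM$ on which the second variation of $E$ is negative definite.
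\end{definition}

For such a section $X$, the variation $s\mapsto\Pi\circ(u+sX)$ has initial velocity $X$. So the second variation of $E$ at a harmonic sphere $u$ in the direction $X$ is $Q_u(X)$.

\begin{lemma}\label{taylor}
For every $\Lambda>0$ there is $C>0$ with the following property. If $u\in\cM$, $E(u)\le\Lambda$ and $\|X\|\le\rho$, then $v=\Pi\circ(u+X)\in\cM$ satisfies
\begin{align}
E(v)&\le E(u)+L_u(X)+\tfrac12Q_u(X)+C\|X\|^3,\label{energy}\\
\Area(v)&\le\Area(u)+C\|X\|.\label{area}
\end{align}
\end{lemma}

\begin{proof}
The first inequality is Taylor's formula for $F$. For the second, since $u=\Pi\circ u$, we have
\[
\nabla v-\nabla u=(d\Pi_{u+X}-d\Pi_u)\nabla u+d\Pi_{u+X}\nabla X .
\]
The $L^2$ norm of the right side is at most a constant times $\|X\|$. Now use
\[
|\Area(v)-\Area(u)|\le\big(\|\nabla u\|_{L^2}+\|\nabla v\|_{L^2}\big)\|\nabla v-\nabla u\|_{L^2}.\qedhere
\]
\end{proof}

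\subsection{Bubble Convergence}

Let $z$ be the stereographic coordinate that vanishes at the south pole and has $|z|=1$ on the equator. The \emph{conformal dilation} onto a ball $B_r(y)\subset S^2$ is the map $z\mapsto\tan(r/2)\,z$ followed by a rotation taking the south pole to $y$. It maps the southern hemisphere onto $B_r(y)$. For $r\le\pi/2$, its inverse is $(2/r)$-Lipschitz.

\begin{definition}[Bubble Convergence, {\cite[Definition A.2]{CM}}]\label{bubble}
A sequence $v_j\in\cM$ \emph{bubble converges} to $u_0,\dots,u_n$ if there are finite sets $\cS_i\subset S^2$ and M\"obius transformations $D_{i,j}$, $0\le i\le n$, such that:
\begin{enumerate}
\item[(B1)] $v_j\circ D_{i,j}\to u_i$ weakly in $W^{1,2}(S^2)$, and strongly in $W^{1,2}$ on compact subsets of $S^2\setminus\cS_i$.
\item[(B2)] $D_{0,j}$ is the identity. For $i\ge1$, $D_{i,j}$ is the conformal dilation onto a ball $B_{r_{i,j}}(y_{i,j})$, where $r_{i,j}\to0$ and $y_{i,j}$ tends to a point of $\cS_0$.
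\item[(B3)] For distinct $i,k\ge1$,
\[
\frac{r_{i,j}}{r_{k,j}}+\frac{r_{k,j}}{r_{i,j}}+\frac{|y_{i,j}-y_{k,j}|^2}{r_{i,j}r_{k,j}}\to\infty .
\]
\item[(B4)] $E(v_j)\to\sum_{i=0}^nE(u_i)$.
\end{enumerate}
\end{definition}

It is well known that different bubbles occupy disjoint parts of the domain. We include the argument.

\begin{lemma}\label{disjoint}
After passing to a subsequence and adding finitely many points to the sets $\cS_i$, the following holds. For any compact sets $K_i\subset S^2\setminus\cS_i$, the sets $D_{0,j}(K_0),\dots,D_{n,j}(K_n)$ are pairwise disjoint for all large $j$.
\end{lemma}

\begin{proof}
Add the north pole to $\cS_i$ for each $i\ge1$. Then $D_{i,j}(K_i)\subset B_{Rr_{i,j}}(y_{i,j})$ for large $j$, where $R$ depends only on the compact sets. These balls shrink to points of $\cS_0$, so they eventually miss $K_0$.

Next take distinct $i,k\ge1$. Passing to a subsequence and exchanging $i$ and $k$ if necessary, assume $r_{k,j}/r_{i,j}\to\ell\in[0,1]$. If $\ell>0$, then (B3) gives $|y_{i,j}-y_{k,j}|/r_{i,j}\to\infty$, so the two balls are eventually disjoint. If $\ell=0$, pass to a subsequence along which $D_{i,j}^{-1}(y_{k,j})$ converges to a point $p$, and add $p$ to $\cS_i$. By the Lipschitz bound, $D_{i,j}^{-1}\big(B_{Rr_{k,j}}(y_{k,j})\big)$ shrinks to $p$, so it eventually misses $K_i$. Repeat this for each of the finitely many pairs.
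\end{proof}

\subsection{The Min-max Theorem of Colding and Minicozzi}

\begin{definition}[Width]\label{width}
A \emph{sweepout} is a continuous path $t\mapsto\sigma_t$ from $[0,1]$ to $\cM$ such that $\sigma_0$ and $\sigma_1$ are constant maps. The maps $\sigma_t$ are its \emph{slices}. A sweepout induces a map $S^3\to M$. Let $\Omega_\beta$ be the set of sweepouts homotopic to a given sweepout $\beta$ through sweepouts. The \emph{width} of $\beta$ is
\[
W=\inf_{\sigma\in\Omega_\beta}\ \max_{t\in[0,1]}E(\sigma_t).
\]
\end{definition}

\begin{theorem}[Colding--Minicozzi \cite{CM}]\label{minmax}
Let $(M,g)$ be a closed Riemannian manifold and let $\beta$ represent a nontrivial class in $\pi_3(M)$. Then $W>0$, and:
\begin{enumerate}
\item[(a)] Every $\sigma\in\Omega_\beta$ has $\max_t\Area(\sigma_t)\ge W$.
\item[(b)] There are sweepouts $\gamma^j\in\Omega_\beta$ with $\max_tE(\gamma^j_t)\to W$ and the following property. Whenever $j_k\to\infty$ and $\Area(\gamma^{j_k}_{t_k})\to W$, a subsequence of $\gamma^{j_k}_{t_k}$ bubble converges to finitely many harmonic spheres.
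\end{enumerate}
\end{theorem}

\begin{remark}
In the numbering of the arXiv version of \cite{CM}, part (a) is Proposition 1.5. Part (b) is Theorem 1.14 in the form in which it is proved. Its proof in Section 2 applies Proposition 2.2 to the slices $\gamma^{j_k}_{t_k}$, and Appendix B proves that proposition by establishing bubble convergence. The varifold convergence that appears in the statements of \cite{CM} is deduced from this.
\end{remark}

\section{Unstable Lemma}

We need a quantitative substitute for ``index at least two'' that makes sense for maps that are not harmonic.

\begin{definition}
Let $\eta>0$. A map $u\in\cM$ is \emph{$\eta$-unstable} if there is a two-dimensional subspace $P\subset\cB$ such that
\[
Q_u(X)\le-\eta\|X\|^2\qquad\text{for all }X\in P .
\]
\end{definition}

Since both sides of this inequality are conformally invariant, the constant $\eta$ does not deteriorate as bubbles form.

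\begin{lemma}[Unstable Lemma]\label{unstable}
Suppose $v_j\in\cM$ bubble converges to harmonic spheres $u_0,\dots,u_n$ with $\sum_{i=0}^n\Index(u_i)\ge2$. Then there is $\eta>0$ such that $v_j$ is $\eta$-unstable for infinitely many $j$.
\end{lemma}

\begin{proof}
Take the subsequence and the sets $\cS_i$ from Lemma \ref{disjoint}. For $\bX=(X_0,\dots,X_n)\in\cB^{n+1}$ put
\[
Q(\bX)=\sum_{i=0}^nQ_{u_i}(X_i),\qquad\|\bX\|=\sum_{i=0}^n\|X_i\| .
\]
By the index assumption, $Q$ is negative definite on a two-dimensional space $P$ of tuples of smooth maps.

We first move the supports away from the sets $\cS_i$. Let $d_i$ be the distance to $\cS_i$. For small $\epsilon>0$, let $\chi_i$ equal $0$ where $d_i\le\epsilon^2$, equal $1$ where $d_i\ge\epsilon$, and equal $2-\log d_i/\log\epsilon$ in between. Then $\int|\nabla\chi_i|^2=O(1/|\log\epsilon|)$, so $\chi_iX_i\to X_i$ in $W^{1,2}$ as $\epsilon\to0$. By (Q3), for small $\epsilon$ the tuples $(\chi_0X_0,\dots,\chi_nX_n)$ with $\bX\in P$ again form a plane on which $Q$ is negative definite. Replace $P$ by this plane. Now there are compact sets $K_i\subset S^2\setminus\cS_i$ and $\eta>0$ such that, for all $\bX\in P$,
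\[
\operatorname{supp}X_i\subset K_i,\qquad Q(\bX)\le-2\eta\|\bX\|^2 .
\]

Define linear maps $T_j:P\to\cB$ by $T_j\bX=\sum_iX_i\circ D_{i,j}^{-1}$. By (Q1), $\|T_j\bX\|\le\|\bX\|$. For large $j$ the summands have disjoint supports, by Lemma \ref{disjoint}. Hence $T_j$ is injective, and (Q2), (Q1), (B1) and (Q4) give
\[
Q_{v_j}(T_j\bX)=\sum_{i=0}^nQ_{v_j\circ D_{i,j}}(X_i)\longrightarrow Q(\bX).
\]
Quadratic forms on a plane that converge pointwise converge uniformly on its unit circle. So for large $j$ and all $\bX\in P$,
\[
Q_{v_j}(T_j\bX)\le-\eta\|\bX\|^2\le-\eta\|T_j\bX\|^2 .
\]
Thus the plane $T_jP$ shows that $v_j$ is $\eta$-unstable.
\end{proof}

\section{Deformation Theorem}

The next theorem holds at any level $c$ and uses only Lemma \ref{taylor}. Its hypothesis bounds the energy, while its conclusion bounds the area.

\begin{theorem}[Deformation Theorem]\label{deformation}
Let $c>0$ and $0<\eta\le\min\{c,1\}$. There is $\delta>0$ with the following property. Suppose $\sigma$ is a sweepout such that
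\begin{enumerate}
\item $E(\sigma_t)\le c+\delta$ for all $t$,
\item every slice with $\Area(\sigma_t)>c-\eta$ is $\eta$-unstable.
\end{enumerate}
Then $\sigma$ is homotopic to a sweepout $\tau$ with $\Area(\tau_t)<c$ for all $t$.
\end{theorem}

\begin{proof}
Let $C$ be the constant of Lemma \ref{taylor} for $\Lambda=c+1$. Fix $s\in(0,\rho]$ with $Cs\le\eta/8$, and put $\delta=\eta s^2/32$.

Write $L_t=L_{\sigma_t}$ and $Q_t=Q_{\sigma_t}$. By uniform continuity there is a partition $0=t_0<\dots<t_m=1$ such that, on each $[t_{i-1},t_i]$, each of $\Area(\sigma_t)$, $L_t$ and $Q_t$ oscillates by at most $\delta$, the last two in operator norm. Call $t_i$ \emph{high} if $\Area(\sigma_{t_i})>c-\eta$, and \emph{low} otherwise. The endpoints $t_0$ and $t_m$ are low.

We choose $X_0,\dots,X_m\in\cB$ in order. If $t_i$ is low, put $X_i=0$. If $t_i$ is high, let $P$ be a plane given by the $\eta$-instability of $\sigma_{t_i}$. The linear function $Q_{t_i}(X_{i-1},\cdot\,)$ vanishes on some line in $P$. Of the two vectors of norm one on that line, let $X_i$ be one on which $L_{t_i}$ is nonpositive. Thus, at every high point,
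\begin{equation}\label{choice}
L_{t_i}(X_i)\le0,\qquad Q_{t_i}(X_i)\le-\eta,\qquad Q_{t_i}(X_{i-1},X_i)=0 .
\end{equation}
For $t=at_{i-1}+bt_i$ with $a,b\ge0$ and $a+b=1$, define
\[
Z_t=aX_{i-1}+bX_i,\qquad\tau_t=\Pi\circ(\sigma_t+sZ_t).
\]
The path $t\mapsto Z_t$ is continuous in $\cB$, with $\|Z_t\|\le1$ and $Z_0=Z_1=0$. So $\tau$ is a sweepout, and letting $s$ decrease to $0$ gives a homotopy to $\sigma$. Fix $t\in[t_{i-1},t_i]$.

\smallskip
\noindent\textbf{Case 1.} \emph{One of $t_{i-1},t_i$ is low.} By \eqref{area},
\[
\Area(\tau_t)\le c-\eta+\delta+Cs\le c-\eta+\frac{\eta}{32}+\frac{\eta}{8}<c .
\]

\noindent\textbf{Case 2.} \emph{Both $t_{i-1}$ and $t_i$ are high.} Apply \eqref{choice} at both points. Replacing $t_{i-1}$ or $t_i$ by $t$ changes each term there by at most $\delta$. Therefore
\[
L_t(Z_t)\le\delta,\qquad Q_t(Z_t)\le-\eta(a^2+b^2)+\delta(a+b)^2\le-\frac\eta2+\delta .
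\]
By \eqref{energy}, and since $s\le1$,
\begin{align*}
\Area(\tau_t)\le E(\tau_t)&\le c+\delta+s\delta+\frac{s^2}{2}\Big(\delta-\frac\eta2\Big)+Cs^3\\
&\le c+3\delta-\frac{\eta s^2}{4}+\frac{\eta s^2}{8}=c-\delta .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $\gamma^j$ be the sweepouts of Theorem \ref{minmax}(b). For each integer $k\ge\max\{1,1/W\}$, let $\delta_k$ be given by Theorem \ref{deformation} with $c=W$ and $\eta=1/k$. Choose $j_k\ge k$ with $\max_tE(\gamma^{j_k}_t)\le W+\delta_k$.

The sweepout $\gamma^{j_k}$ satisfies hypothesis (1) of Theorem \ref{deformation}, but by Theorem \ref{minmax}(a) it cannot satisfy the conclusion. So hypothesis (2) fails. That is, $\gamma^{j_k}$ has a slice $v_k$ that is not $(1/k)$-unstable and satisfies
\[
W-\frac1k<\Area(v_k)\le E(v_k)\le\max_tE(\gamma^{j_k}_t).
\]
Both $\Area(v_k)$ and $E(v_k)$ tend to $W$. By Theorem \ref{minmax}(b), a subsequence of $v_k$ bubble converges to harmonic spheres $u_0,\dots,u_n$, and (B4) gives $\sum_{i=0}^nE(u_i)=W$.

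Suppose $\sum_{i=0}^n\Index(u_i)\ge2$. By Lemma \ref{unstable}, there is $\eta>0$ such that $v_k$ is $\eta$-unstable for infinitely many $k$. For any such $k>1/\eta$, the map $v_k$ is $(1/k)$-unstable, contrary to its choice. Hence $\sum_{i=0}^n\Index(u_i)\le1$.
\end{proof}

\end{document}
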